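\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Lubricated sliders of general shape]{Lack of contact and convergence to equilibrium for lubricated sliders of general shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a loaded rigid slider above a moving plane, governed by the Reynolds variational inequality and Newton's law. Ciuperca and Tello excluded contact for flat sliders and for profiles which vanish like a suitable power at a point or along a line. We exclude it for every $C^{1,1}$ profile with an interior minimum, whatever its contact set, and we find the critical load below which the gap stays away from zero. This load is infinite if the contact set does not reach the boundary. The lack of contact follows from an integral criterion for $C^1$ profiles, which gives the exact modulus of continuity required of the slope and the exact threshold for a large class of contact sets. We also prove that every global solution converges. There can be arbitrarily many stable steady states, but for a heavily loaded point contact there is only one.
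\end{abstract}

\maketitle

{\small \underline{Key words}: lubricated systems, Reynolds variational inequality, finite time contact, steady states, stability.

\underline{A.M.S. subject classification}. 35J86, 34D05, 76D08.}

\section{Introduction}

A film of lubricant keeps two loaded surfaces apart through the pressure created when they slide or approach each other. We ask for which shapes this separation persists, in the model of Ciuperca and Tello \cite{CT}.

Let $\Omega\subset\R^2$ be a bounded domain with regular boundary, with $0\in\Omega$. The lower surface is a plane moving with unit speed in the $x_1$ direction. The upper one, the \emph{slider}, moves vertically under a constant load $F>0$. The gap between them is $h_0(x)+\eta(t)$, where
\begin{equation}\label{base}
h_0\in C^1(\bar\Omega),\qquad h_0\ge0,\qquad h_0(0)=0 .
\end{equation}
We call $Z=\{x\in\bar\Omega: h_0(x)=0\}$ the \emph{contact set}. Put $K=\{\varphi\in H^1_0(\Omega):\varphi\ge0\}$. At height $\beta>0$ and vertical velocity $\gamma\in\R$, the pressure is the unique $q=q_{\beta,\gamma}\in K$ such that
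\begin{equation}\label{VI}
\int_\Omega(h_0+\beta)^3\nabla q\cdot\nabla(\varphi-q)\ge\int_\Omega h_0\,\partial_1(\varphi-q)-\gamma\int_\Omega(\varphi-q)\quad\forall\varphi\in K
\end{equation}
(see \cite{KS}). We write
$$
W(\beta,\gamma)=\int_\Omega q_{\beta,\gamma},\qquad S(\beta)=W(\beta,0),\qquad G=W-F .
$$
Newton's law is the Cauchy problem
\begin{equation}\label{ODE}
\eta''=G(\eta,\eta'),\qquad \eta(0)=\eta_0>0,\qquad\eta'(0)=\eta_1 .
\end{equation}
By \cite[Theorem 2.1]{CT}, $G$ is locally Lipschitz on $X=\,]0,\infty[\,\times\R$. Hence \eqref{ODE} has a unique solution on a maximal interval $[0,T[$. We speak of \emph{contact} if $T<\infty$, and of a \emph{barrier} if $T=\infty$ and $\inf\eta>0$. The steady states are the solutions $\bar\eta>0$ of $S(\bar\eta)=F$.

The main theorem of \cite{CT} (Theorem 2.3 there) gives a barrier for two families of shapes: $h_0\sim|x_1|^\alpha$ with $\alpha\ge3/2$, and $h_0\sim|x|^\alpha$ with $\alpha\ge2$. For $h_0\equiv0$ the same paper shows that $T=\infty$ and $\eta\to0$. It leaves open the uniqueness and stability of steady states, the existence of periodic solutions, and the attractor.

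The aim of the present paper is to remove the structural assumptions on $h_0$, to determine when contact does occur, and to replace the bounds on $\eta$ by convergence.

As in \cite{CT}, we bound the fluid force from below by a damping force and by a spring force. There the two bounds come from an explicit subdomain on which $\partial_1h_0<0$. For a general shape $\partial_1h_0$ may change sign at every scale, and the diverging parts of the gap work against the damping. We average $h_0$ over discs on which the gap is nearly constant, and bound the mean pressure in each disc in terms of the slope of the averaged profile. We then integrate along the lines of motion. A line can only leave a sublevel set after entering it, so the diverging parts are compensated by converging parts upstream, up to one boundary term.

For rigid bodies in a Navier--Stokes fluid, lack of collision was proved by Hesla \cite{Hes} and Hillairet \cite{Hil}. G\'erard-Varet and Hillairet \cite{GH} showed that a plane body with tip $|x_1|^\alpha$, falling on a wall at rest, collides exactly when $\alpha<3/2$. The link between collision and integrability of the drag is well known in that setting; see the survey \cite{Os}. We shall see that with sliding it decides only the contacts with nonzero velocity. For stationary problems, the limit of small gaps is studied in \cite{CHJ}, and equilibria for rough sliders in \cite{CJT}. As reported in \cite{CT}, uniqueness of the equilibrium was obtained in \cite{BCHJ} for a particular one-dimensional profile.

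Section \ref{s2} states the results. Section \ref{s3} contains the estimates of the fluid force, and Section \ref{s4} the proofs of the theorems.

\section{Main results}\label{s2}

We always assume \eqref{base}. The origin may be placed at any point of $Z\cap\Omega$. Let $\Sigma_\ell=[-\ell,0]\times\{0\}$ be the segment of length $\ell$ upstream of it. With the convention $1/0=\infty$, our hypotheses are the following.

\medskip\noindent
{\bf (H1)} There are $\ell>0$, an open set $U$ with $\Sigma_\ell\subset U\subset\Omega$, and a concave nondecreasing function $\kappa:[0,\infty[\,\to[0,\infty[$ with $\kappa(s)/s\to\infty$ as $s\to0$, such that
$$
|\nabla h_0|\le\kappa(h_0)\ \text{ in }U,\qquad \int_V\frac{dx}{\kappa(h_0)^2}=\infty
$$
for every neighborhood $V\subset U$ of $0$.

\medskip\noindent
{\bf (H2)} Hypothesis (H1) holds with an $\ell$ such that $h_0(-\ell,0)>0$.

\begin{theorem}\label{main}
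Let $F>0$, $\eta_0>0$ and $\eta_1\in\R$.

i) Under (H1) we have $T=\infty$. As $t\to\infty$, $\eta'(t)\to0$ and $\eta(t)$ tends to a limit $\eta_\infty$, which is either $0$ or a steady state.

ii) Under (H2) we have $S(\beta)\to\infty$ as $\beta\to0$, and $\eta_\infty$ is a steady state. In particular there is a barrier.
\end{theorem}

The shapes of \cite[Theorem 2.3]{CT} satisfy (H2) with $\kappa(s)=Cs^{1-1/\alpha}$ and $\ell$ small. For $C^{1,1}$ sliders no assumption on the shape is needed. We define the \emph{critical load}
$$
F_*=\limsup_{\beta\to0}S(\beta)\in[0,\infty].
$$

\begin{theorem}\label{smooth}
Assume that $\nabla h_0$ is locally Lipschitz in $\Omega$. Then every solution of \eqref{ODE} is global, and $\eta(t)\ge ce^{-Ct}$ for some $c,C>0$. Moreover:

i) If $F<F_*$, every solution converges to a steady state.

ii) If $F>F_*$, then $\eta(t)\to0$ for a nonempty open set of initial data.

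iii) Suppose that $h_0\not\equiv0$ on some $\Sigma_\ell\subset\Omega$, as is the case if $Z\subset\Omega$. Then $F_*=\infty$ and $\eta_\infty\ge c_0(1+F)^{-2}$, where $c_0>0$ depends only on $h_0$ and $\Omega$. The exponent $2$ is optimal.
\end{theorem}

Thus a $C^{1,1}$ slider has a barrier for all loads and all data if and only if every load admits a steady state.

We turn to the occurrence of contact. The damping coefficient in the absence of sliding is
\begin{equation}\label{defD}
D(\beta)=\int_\Omega w_\beta,\qquad -\dv\big((h_0+\beta)^3\nabla w_\beta\big)=1,\quad w_\beta\in H^1_0(\Omega).
\end{equation}
When $T<\infty$ the velocity $\eta'(T^-)$ exists, see Proposition \ref{energy}.

\begin{theorem}\label{impact}
i) If $\int_0^1D<\infty$, then for all $F,\eta_0>0$ and all sufficiently negative $\eta_1$ we have $T<\infty$ and $\eta'(T^-)<0$.

ii) Assume that $\partial_1h_0=0$ on $Z$, which is automatic if $Z\subset\Omega$. If $\int_0^1D=\infty$, then $T<\infty$ implies $\eta'(T^-)=0$.

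iii) Let $\Omega$ be a small disc centered at $0$ and let
$$
h_0(x)=|x|^2+\max\{-x_1,0\}^{11/10}.
$$
Then $\int_0^1D=\infty$, but for every large $F$ we have $T<\infty$ for a nonempty open set of data.
\end{theorem}

We say that a slider is \emph{contact free} if $T=\infty$ for all loads and all data. The next theorem shows that Theorem \ref{main} is sharp in three senses. Following \cite{CT} we single out two cases, where now $\alpha>1$ and $h_1\in C^1(\bar\Omega)$ is positive on $\bar\Omega$.

\medskip\noindent
{\bf Case I (line contact):} $h_0=|x_1|^\alpha h_1$.\\
{\bf Case II (point contact):} $h_0=|x|^\alpha h_1$.

\begin{theorem}\label{sharp}
i) In Cases I and II the slider is contact free if and only if
\begin{equation}\label{range}
\alpha\ge3/2\ \text{ in Case I},\qquad\alpha\ge2\ \text{ in Case II}.
\end{equation}

ii) Assume that $Z\subset\Omega$ has measure zero and that $B\setminus Z$ is a John domain for some open disc $B\supset\bar\Omega$. Let $d=\dist(\cdot,Z)$ and suppose that $cd^\alpha\le h_0\le Cd^\alpha$ and $|\nabla h_0|\le Cd^{\alpha-1}$, with $\alpha>1$ and $c,C>0$. Then the slider is contact free if and only if
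$$
\int_\Omega d^{\,2-2\alpha}\,dx=\infty ,
$$
and in that case every solution converges to a steady state.

iii) Let $\omega$ be continuous, concave and increasing on $[0,\infty[$, with $\omega(0)=0$. All sliders such that $|\nabla h_0(x)-\nabla h_0(y)|\le M\omega(|x-y|)$ for some $M$ are contact free if and only if
\begin{equation}\label{osgood}
\int_0^1\frac{\rho\,d\rho}{\omega(\rho)^2}=\infty .
\end{equation}
\end{theorem}

If $Z$ has dimension $m$, in the sense that $|\{d<\rho\}|$ is comparable to $\rho^{2-m}$, the condition in ii) reads $\alpha\ge2-m/2$.

The last theorem concerns the questions raised in \cite{CT}.

\begin{theorem}\label{steady}
i) Problem \eqref{ODE} has no nonconstant periodic solution. A steady state $\bar\eta$ is asymptotically stable if and only if $(\beta-\bar\eta)(S(\beta)-F)<0$ for all $\beta\ne\bar\eta$ near $\bar\eta$. Under (H2) there is a compact invariant subset of $X$ which attracts every compact subset of $X$.

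ii) Fix $\Omega$, an integer $N$, one of Cases I and II, and $\alpha$ as in \eqref{range}. There are a positive $h_1\in C^\infty(\bar\Omega)$ and a load $F$ for which \eqref{ODE} has at least $N$ asymptotically stable steady states.

iii) The steady state is unique and globally asymptotically stable in each of the following situations:
\begin{itemize}
\item[a)] $F$ is arbitrary, $\Omega$ is star-shaped with respect to $0$, and we are in Case I or II with \eqref{range} and $h_1$ constant;
\item[b)] $F$ is large enough and, for some $\alpha\ge2$ and $c,C>0$,
\begin{equation}\label{euler}
\begin{gathered}
c|x|^\alpha\le h_0\le C|x|^\alpha,\qquad|\nabla h_0|\le C|x|^{\alpha-1},\\
|x\cdot\nabla h_0-\alpha h_0|\le C|x|^{\alpha+1}\qquad\text{in }\Omega .
\end{gathered}
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{euler} holds in Case II. It also holds, with $\alpha=2$, for every $C^3$ profile with $Z=\{0\}$ and positive definite Hessian at $0$.

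\begin{remark}
We do not obtain a necessary and sufficient condition for an arbitrary $C^1$ slider to be contact free. The natural candidate $\int_0^1D=\infty$ is necessary, but Theorem \ref{impact} iii) shows that it is not sufficient, even for strictly convex profiles. We also leave aside the value $F=F_*$ in Theorem \ref{smooth}.
\end{remark}

\section{Preliminary results on the function $G$}\label{s3}

We write $h=h_0+\beta$. The letters $c,C$ denote positive constants which may change from line to line and do not depend on $\beta$, $\gamma$, $v$, $s$ or $t$.

\subsection{Estimates valid for all shapes}

Taking $\varphi=q+\psi$ in \eqref{VI} we get
\begin{equation}\label{super}
\int_\Omega h^3\nabla q\cdot\nabla\psi\ge\int_\Omega h_0\,\partial_1\psi-\gamma\int_\Omega\psi\qquad\forall\psi\in K .
\end{equation}
The choice $\varphi=0$ shows that equality holds for $\psi=q$. A nonnegative $Q\in H^1(\Omega)$ which satisfies \eqref{super} in place of $q$ is called a \emph{supersolution} for $(\beta,\gamma)$. We use the classical fact that $q\le Q$ for every supersolution $Q$. To see it, put $\psi=(q-Q)^+$, take $\varphi=q-\psi$ in \eqref{VI} and add the inequality for $Q$. This gives $\int h^3|\nabla\psi|^2\le0$.

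Let $L=1+\max_{\bar\Omega}|\partial_1h_0|$.

\begin{lemma}\label{basic}
For $\beta>0$ and $v\ge0$,
\begin{gather}
(1+v/L)\,S(\beta)\le W(\beta,-v)\le(L+v)D(\beta),\label{down}\\
W(\beta,v)\le(1-v/L)^+S(\beta),\label{up}\\
D(\beta)\le\int_\Omega\frac{x_1^2}{h^3},\qquad\int_0^\infty D\le\frac12\int_\Omega\frac{x_1^2}{h_0^2}.\label{Dbound}
\end{gather}
In particular $S(\beta)\le C\beta^{-3}$.
\end{lemma}

\begin{proof}
Since $-\partial_1h_0\le L$, the functions
$$
(1+v/L)^{-1}q_{\beta,-v},\qquad(L+v)w_\beta,\qquad(1-v/L)^+q_{\beta,0}
$$
are supersolutions for $(\beta,0)$, $(\beta,-v)$ and $(\beta,v)$ respectively. This proves \eqref{down} and \eqref{up}. Next,
$$
D(\beta)=\int_\Omega h^3|\nabla w_\beta|^2=-\int_\Omega x_1\partial_1w_\beta .
$$
The Cauchy--Schwarz inequality and an integration in $\beta$ give \eqref{Dbound}.
\end{proof}

\begin{lemma}\label{lower}
i) If $0<b\le\beta\le2b$ and $v>0$, then
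$$
W(\beta,-v)\ge S(b)\Big(1-13L\,\frac{(\beta-b)^2}{b^2v}\Big).
$$

ii) If $\partial_1h_0=0$ on $Z$, then for every $\eps>0$ there is $C_\eps$ such that $W(\beta,-v)\ge(v-\eps)D(\beta)-C_\eps$ for all $\beta,v>0$.
\end{lemma}

\begin{proof}
i) Let $h_b=h_0+b$, $q=q_{b,0}$ and $u=q_{\beta,-v}-q$. We use each pressure as test function in the inequality of the other and add:
$$
v\int_\Omega u\ge\int_\Omega h^3|\nabla u|^2+\int_\Omega(h^3-h_b^3)\nabla q\cdot\nabla u\ge-\frac14\int_\Omega\frac{(h^3-h_b^3)^2}{h^3}|\nabla q|^2 .
$$
The result follows because $0\le h^3-h_b^3\le7h_b^3(\beta-b)/b$ and
$$
\int_\Omega h_b^3|\nabla q|^2=-\int_\Omega q\,\partial_1h_0\le LS(b).
$$

ii) By \eqref{super} with $\psi=w_\beta$ we have $W(\beta,-v)\ge vD(\beta)+\int h_0\partial_1w_\beta$. Choose $a>0$ such that $|\partial_1h_0|\le\eps/2$ on $\{h_0<a\}$, and write $h_0=\min\{h_0,a\}+(h_0-a)^+$. We integrate by parts in the first term and use the Cauchy--Schwarz inequality in the second:
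$$
\int_\Omega h_0\,\partial_1w_\beta\ge-\frac\eps2D(\beta)-\Big(\frac{|\Omega|}aD(\beta)\Big)^{1/2}\ge-\eps D(\beta)-C_\eps .
$$
\end{proof}

\subsection{The damping force and the spring force}

In this subsection we assume (H1). Fix $0<\delta\le\ell/2$ such that
$$
R=[-\ell,\delta]\times[-\delta,\delta]\subset U .
$$
Under (H2) we also require $h_0>0$ on the left side $\{-\ell\}\times[-\delta,\delta]$ of $R$. To a level $s>0$ we associate the radius
$$
r=r(s)=\frac{s}{8\kappa(s)},
$$
which tends to $0$ with $s$. Fix $s_0>0$ such that, for $s\le s_0$, we have $r\le\delta$ and $\overline{B_r(y)}\subset U$ for all $y\in R$. Under (H2) we also require $h_0>3s$ on $B_r(y)$ for $y$ on the left side of $R$.

Let $\phi\in C_c^\infty(B_1(0))$ be nonnegative with integral $1$. For $y\in R$ and $s\le s_0$ put
$$
\phi_y(x)=r^{-2}\phi\Big(\frac{x-y}r\Big),\qquad H_s(y)=\int_\Omega h_0\,\phi_y .
$$

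\begin{lemma}\label{local}
Let $0<\beta\le s\le s_0$ and $v\ge0$.

i) If $y\in R$ and $\min\{h_0(y),H_s(y)\}\le3s$, then on $B_r(y)$ we have
$$
h_0\le4s,\qquad|\nabla h_0|\le\frac s{2r},\qquad|h_0-H_s(y)|\le s .
$$

ii) For every measurable $E\subset\{y\in R:H_s(y)\le3s\}$,
\begin{equation}\label{key}
\int_{E+B_r(0)}q_{\beta,-v}\ge\frac c{s\,\kappa(s)^2}\int_E(v-\partial_1H_s)^+ ,
\end{equation}
where $c$ depends only on $\phi$.
\end{lemma}

\begin{proof}
i) The disc contains a point where $h_0\le3s$. Wherever $h_0\le4s$ in the disc, concavity gives $|\nabla h_0|\le4\kappa(s)=s/(2r)$. Segments in the disc are shorter than $2r$, so $h_0$ cannot reach the value $4s$. The gradient bound therefore holds in the whole disc, and the oscillation of $h_0$ is at most $s$.

ii) Let $q=q_{\beta,-v}$ and $y\in E$. By i), $|\dv(h^3\nabla\phi_y)|\le Cs^3r^{-4}$. We take $\psi=\phi_y$ in \eqref{super} and use $q\ge0$:
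$$
v-\partial_1H_s(y)\le-\int_\Omega q\dv(h^3\nabla\phi_y)\le Cs^3r^{-4}\int_{B_r(y)}q .
$$
We take the positive part and integrate over $y\in E$. Fubini's theorem and the identity $s^3r^{-2}=64s\kappa(s)^2$ give \eqref{key}.
\end{proof}

For $0<s\le s_0$ we define
$$
A_s=\{y\in[-\delta,\delta]^2:h_0(y)<s\},\qquad k(s)=\frac1s\min\Big\{\frac{|A_s|}{\kappa(s)^2},1\Big\},
$$
and we put $k(s)=0$ for $s>s_0$. Lemma \ref{local} i) gives
\begin{equation}\label{As}
B_r(0)\subset A_s,\qquad H_s<2s\ \text{ on }A_s .
\end{equation}

\begin{lemma}\label{damping}
Under (H1) we have $\int_0^{s_0}k=\infty$ and
\begin{equation}\label{damp}
W(\beta,\gamma)\ge-c\,\gamma\,k(\beta)-C\qquad\forall(\beta,\gamma)\in X .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $|A_s|\le\kappa(s)^2$ for all $s\le s_1$, for some $s_1\in\,]0,s_0]$. By Fubini's theorem and $\kappa(2s)\le2\kappa(s)$,
$$
\int_0^{s_1}k=\int_{A_{s_1}}\int_{h_0(y)}^{s_1}\frac{ds}{s\kappa(s)^2}\,dy\ge\frac{\log2}4\int_{A_{s_1/2}}\frac{dy}{\kappa(h_0)^2}=\infty .
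$$
Otherwise $|A_{s_j}|>\kappa(s_j)^2$ for a sequence $s_j\to0$. Then $k(s)\ge1/(4s)$ on each interval $[s_j,2s_j]$, and the integral again diverges.

To prove \eqref{damp}, let $s=\beta\le s_0$ and $v\ge6s/\ell$. Fix $y_2\in[-\delta,\delta]$ and let $g=H_s(\cdot,y_2)$ on $[-\ell,\delta]$. Let $I$ be a component of $\{g<3s\}$ which meets $[-\delta,\delta]$, with endpoints $a<b$. Then
$$
\int_I(v-g')^+\ge v|I|+g(a)-g(b),\qquad g(b)\le3s .
$$
If $a>-\ell$, then $g(a)=3s$. If $a=-\ell$, then $g(a)\ge0$ and $|I|\ge\ell/2$. In both cases
$$
\int_I(v-g')^+\ge(v-6s/\ell)\,|I| .
$$
By \eqref{As} these components cover the section of $A_s$ at height $y_2$. We sum over $I$, integrate in $y_2$ and apply \eqref{key} with $E=\{y\in R:H_s(y)<3s\}$. We obtain
$$
W(\beta,-v)\ge c\,k(\beta)\,(v-6\beta/\ell).
$$
Since $W\ge0$, this also holds for all real $v<6\beta/\ell$, and for $\beta>s_0$. It implies \eqref{damp} because $\beta k(\beta)\le1$.
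\end{proof}

\begin{lemma}\label{spring}
Under (H2), for $0<\beta\le s_0$,
$$
S(\beta)\ge c\int_\beta^{s_0}\Big(k(s)+\frac1{\kappa(s)^3}\Big)ds .
$$
In particular $S(\beta)\to\infty$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Let $\beta\le s\le s_0$, and let $P_s$ be the projection of $A_s$ on the $x_2$ axis. For $y_2\in P_s$ the function $g=H_s(\cdot,y_2)$ exceeds $3s$ at $-\ell$ and later takes a value below $2s$. Hence
$$
\int_{\{2s<g<3s\}}(-g')^+\ge s .
$$
We apply \eqref{key} with $v=0$ and $E=\{y\in R:2s<H_s(y)<3s\}$. By Lemma \ref{local} i), $s\le h_0\le4s$ on $E+B_r(0)$, so
$$
\int_{\{s\le h_0\le4s\}}q_{\beta,0}\ge c\,\frac{|P_s|}{\kappa(s)^2}.
$$
We integrate over $[\beta,s_0]$ with respect to $ds/s$. The left side contributes at most $S(\beta)\log4$. On the right we use $|P_s|\ge|A_s|/(2\delta)$ and, by \eqref{As}, $|P_s|\ge2r=s/(4\kappa(s))$.
\end{proof}

\subsection{Sliders with a given modulus of continuity}

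The following argument is that of Glaeser's inequality \cite{Gl}.

\begin{lemma}\label{glaeser}
Let $\omega$ be as in Theorem \ref{sharp} iii) and satisfy \eqref{osgood}. Assume that, on each compact subset of $\Omega$, $\nabla h_0$ has modulus of continuity $M\omega$ for some $M>0$. Then (H1) holds for every $\ell$ such that $\Sigma_\ell\subset\Omega$. If $\omega(\rho)=\rho$, one can take $\kappa(s)=C\sqrt s$.
\end{lemma}

\begin{proof}
Take $\Sigma_\ell\subset U\Subset\Omega$ and $0<\rho_0<\dist(U,\partial\Omega)$. For $x\in U$, $|e|=1$ and $0<\rho\le\rho_0$,
$$
0\le h_0(x-\rho e)\le h_0(x)-\rho\,e\cdot\nabla h_0(x)+M\rho\,\omega(\rho).
$$
Thus $|\nabla h_0|\le\kappa(h_0)$ in $U$, where
$$
\kappa(s)=\inf_{0<\rho\le\rho_0}\big(s/\rho+M\omega(\rho)\big).
$$
This function is concave and nondecreasing. For every $\rho>0$ we have $\kappa(s)/s\ge\min\{1/\rho,M\omega(\rho)/s\}$, so $\kappa(s)/s\to\infty$.

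Near the origin $h_0(x)\le M|x|\omega(|x|)$. The choice $\rho=|x|$ gives $\kappa(h_0(x))\le2M\omega(|x|)$, and \eqref{osgood} yields (H1). If $\omega(\rho)=\rho$, then $\kappa(s)\le C\sqrt s$ on the range of $h_0$, and $1/h_0\ge c|x|^{-2}$ is not integrable near $0$.
\end{proof}

\section{Proof of the main results}\label{s4}

\subsection{Bounds on $\eta$ and convergence}

We introduce the energy
$$
\mathcal E(\beta,\gamma)=\frac12\gamma^2+\Pi(\beta),\qquad\Pi(\beta)=\int_1^\beta(F-S(s))\,ds .
$$
By \eqref{down} and \eqref{up}, every solution satisfies
\begin{equation}\label{diss}
\frac d{dt}\mathcal E(\eta,\eta')=\eta'\big(W(\eta,\eta')-S(\eta)\big)\le-S(\eta)\,|\eta'|\min\{1,|\eta'|/L\}.
\end{equation}

\begin{proposition}\label{energy}
Under \eqref{base} alone, $\eta$ and $\eta'$ are bounded on $[0,T[$. If $T<\infty$, then $\eta(T^-)=0$ and $\eta'(T^-)\le0$ exists. If $T=\infty$, then $\eta'\to0$ and $\eta$ converges to $0$ or to a steady state.
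\end{proposition}

\begin{proof}
From $0\le S(\beta)\le C\beta^{-3}$ we get $\Pi(\beta)\ge F\beta-C$, so \eqref{diss} gives the bounds. Let $T<\infty$. Then $\eta$ is Lipschitz and $\eta'+Ft$ is bounded and nondecreasing, so $\eta$ and $\eta'$ have limits at $T$. By maximality $\eta(T^-)=0$, whence $\eta'(T^-)\le0$.

Let $T=\infty$. We first show that $\eta$ has a limit. If $\partial_1h_0\ge0$ in $\Omega$, then $S\equiv0$, and $\eta''=-F$ whenever $\eta'\ge0$. Thus $\eta$ is eventually decreasing.

Otherwise $0$ is not a supersolution for $(\beta,0)$, so $S>0$ everywhere. We use LaSalle's argument. By continuous dependence, the solution issued from an $\omega$-limit point in $X$ has constant energy, equal to $\lim\mathcal E(\eta,\eta')$. By \eqref{diss} this solution is constant. So every such point has the form $(\bar\eta,0)$ with $S(\bar\eta)=F$.

Suppose that $\liminf\eta<a<b<\limsup\eta$. Every point of $[a,b]$ is the first coordinate of an $\omega$-limit point, so $S=F$ on $[a,b]$. There are intervals $[t_n,t_n']$, with $t_n\to\infty$, on which $\eta$ goes from $b$ to $a$ within $[a,b]$. By uniqueness $\eta'$ cannot vanish there, so $\eta'<0$, and \eqref{down} gives $\eta''\ge-F\eta'/L$. Integrating, we find $-\eta'(t_n)\ge F(b-a)/L$. This produces an $\omega$-limit point with nonzero velocity, a contradiction.

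Hence $\eta$ has a limit $\eta_\infty$. Since $\eta''\ge-F$, for $0<\tau<t$ we have
$$
\eta(t\pm\tau)-\eta(t)\ge\pm\tau\eta'(t)-F\tau^2/2 .
$$
Therefore $\limsup|\eta'|\le F\tau/2$ for every $\tau$, that is, $\eta'\to0$. If $\eta_\infty>0$, then $\eta''\to S(\eta_\infty)-F$, and this limit must be $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i) By \eqref{damp}, $\eta''\ge-c\,k(\eta)\eta'-C-F$. We integrate:
\begin{equation}\label{integrated}
c\int_{\eta(t)}^{\eta_0}k(s)\,ds\le\eta'(t)-\eta_1+(C+F)t .
\end{equation}
If $T$ were finite, the left side would tend to infinity as $t\to T$ while the right side remained bounded. So $T=\infty$, and Proposition \ref{energy} gives the rest.

ii) By Lemma \ref{spring}, $S\ge F+1$ near $0$. Suppose that $\eta\to0$. By \eqref{down}, for large $t$ we have $\eta''\ge1$ whenever $\eta'\le0$. Then $\eta'$ is eventually positive, which is impossible for a positive function tending to $0$.
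\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Lemma \ref{glaeser}, (H1) holds with $\kappa(s)=C\sqrt s$, so $T=\infty$. By \eqref{As}, $k(s)\ge c/s$ for $s\le s_0$. The exponential bound follows from \eqref{integrated}, and \eqref{damp} gives constants $c_1,C_1>0$ such that
\begin{equation}\label{damp11}
W(\beta,-v)\ge c_1v/\beta-C_1\qquad(0<\beta\le s_0,\ v\ge0).
\end{equation}

i) We must exclude $\eta\to0$. Assume that it holds, and put $v=-\eta'$, so that $v\to0$. Let $M=(F+C_1+2)/c_1$. For large $t$, whenever $v\ge M\eta$, \eqref{damp11} gives
$$
(v-M\eta)'=F-W(\eta,-v)+Mv\le-1 .
$$
Hence there is $t_0$ such that $v\le M\eta$ for $t\ge t_0$.

Since $F<F_*$, there is $\eps>0$ such that $S(b)\ge F+2\eps$ for some arbitrarily small $b$. Put $\Lambda=5M^2/\eps$, take such a $b$ with $\Lambda b\le1$ and $2b<\eta(t_0)$, and let $y=\eta-b$. Let $t_2$ be the first time after $t_0$ at which $y=0$, and $t_1$ the last time before $t_2$ at which $y=\Lambda b^2$. We claim that, if $b$ is small,
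\begin{equation}\label{trap}
v<\sqrt{\eps y}\quad\text{on }[t_1,t_2[ .
\end{equation}
This holds at $t_1$, because $v(t_1)\le2Mb$. At a first time of equality we would have $y^2/(b^2v)\le\Lambda^{3/2}\eps^{-1/2}b$. For small $b$, Lemma \ref{lower} i) then gives $W(\eta,-v)\ge F+\eps$, so that
$$
v'\le-\eps<-\eps/2=(\sqrt{\eps y}\,)' .
$$
This is impossible at a first time of equality, and \eqref{trap} is proved.

By \eqref{trap}, $v(t_2)\le0$, while $v(t_2)\ge0$ by the choice of $t_2$. So $v(t_2)=0$ and $\eta''(t_2)=S(b)-F\ge2\eps$. By Taylor's formula, as $t\uparrow t_2$ we have $v>0$ and $v^2/y\to2\eta''(t_2)\ge4\eps$. This contradicts \eqref{trap}.

ii) Choose $b$ such that $S<F$ on $]0,b]$. Then $\Pi$ is increasing there, and the conditions $\eta_0<b$, $\mathcal E(\eta_0,\eta_1)<\Pi(b)$ define a nonempty open set. By \eqref{diss} the corresponding solutions stay below $b$. There is no steady state in $]0,b]$, so they tend to $0$.

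iii) After shortening $\Sigma_\ell$, (H2) holds with $\kappa(s)=C\sqrt s$. Lemma \ref{spring} gives $S(\beta)\ge c\beta^{-1/2}$ for $\beta\le s_0/2$. Thus $F_*=\infty$, and every steady state is at least $\min\{s_0/2,c^2F^{-2}\}$.

For $h_0=|x|^2$ the function $Q=\frac13h^{-3/2}$ satisfies
$$
-\dv(h^3\nabla Q)\ge2h^{1/2}\ge-\partial_1h_0 .
$$
Hence $S(\beta)\le\frac{2\pi}3\beta^{-1/2}$, and every steady state is at most $(2\pi/3)^2F^{-2}$.
\end{proof}

\subsection{Contact in finite time}

\begin{proof}[Proof of Theorem \ref{impact}]
i) Let $\eta_1<-L-2\int_0^{\eta_0}D$. As long as $\eta'\le-L$, \eqref{down} gives $\eta''\le-2D(\eta)\eta'$, and so $\eta'\le\eta_1+2\int_0^{\eta_0}D<-L$. Hence $\eta'<-L$ on $[0,T[$, and $T\le\eta_0/L$.

ii) Suppose that $T<\infty$ and $\eta'\le-2\eps<0$ near $T$. By Lemma \ref{lower} ii), $\eta''\ge-\frac12D(\eta)\eta'-C_\eps-F$ there. Integrating up to $T$ we find $\int_0^1D<\infty$.

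iii) Testing \eqref{defD} with $\varphi(x)=\phi(\beta^{-1/2}x-e_1)$, where $e_1=(1,0)$, we get for small $\beta$
$$
D(\beta)\ge\Big(\int_\Omega\varphi\Big)^2\Big/\int_\Omega h^3|\nabla\varphi|^2\ge c/\beta .
$$

Next we construct a supersolution for $(\beta,-v)$ with $v=\beta^{7/11}$. Put
$$
b=\beta+x_2^2,\qquad\xi=\frac{x_1}{6b^{7/11}},\qquad
Q=\begin{cases}36\,h^{-12/11}&\text{if }x_1\le0,\\
36\,b^{-12/11}\big((1-\xi^2)^+\big)^2&\text{if }x_1\ge0.\end{cases}
$$
Then $Q\in C^1(\bar\Omega)$ and $h^3\nabla Q\in W^{1,1}(\Omega)$, so it suffices to check that
\begin{equation}\label{pointwise}
-\dv(h^3\nabla Q)+\partial_1h_0\ge v\quad\text{a.e. in }\Omega .
\end{equation}
We take $\Omega$ and $\beta_0$ small and $\beta\le\beta_0$, so that $h\le1$ and $b$ is small.

For $x_1<0$ we have $|x_1|\le h^{10/11}$ and $\Delta h\ge\frac{11}{100}|x_1|^{-9/10}$. Therefore
$$
-\dv(h^3\nabla Q)=36\cdot\tfrac{12}{11}\dv(h^{10/11}\nabla h)\ge4.32\,h^{1/11},
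$$
whereas $v-\partial_1h_0=v+2|x_1|+1.1|x_1|^{1/10}\le4.1\,h^{1/11}$.

For $0<\xi<1$ we have $h=b+x_1^2=b(1+O(b^{3/11}))$, and
$$
-h^3\partial_1^2Q=(4-12\xi^2)\,b^{7/11}+O(b^{10/11}),\qquad\partial_1h_0=12\xi\,b^{7/11}.
$$
Moreover $\partial_1(h^3)=O(b^{29/11})$ and $\partial_1Q=O(b^{-19/11})$. Since $|x_2|\le b^{1/2}$, we also have $\partial_2(h^3)=O(b^{5/2})$ and $\partial_2^jQ=O(b^{-12/11-j/2})$ for $j=1,2$. So the left side of \eqref{pointwise} equals
$$
\big(4+12\xi(1-\xi)\big)b^{7/11}+O(b^{10/11})\ge b^{7/11}\ge v .
$$
For $\xi>1$ we have $Q=0$ and $\partial_1h_0\ge12b^{7/11}\ge v$. This proves \eqref{pointwise}.

For $x_1<0$ we have $Q\le36|x_1|^{-4/5}|x_2|^{-8/11}$, while
$$
\int_0^\infty Q\,dx_1\le Cb^{-5/11}\le C|x_2|^{-10/11}.
$$
Hence there is $F_0$ such that $W(\beta,-\beta^{7/11})\le F_0$ for all $\beta\le\beta_0$.

Let $F>F_0$, $\eta_0<\beta_0$ and $\eta_1<-\eta_0^{7/11}$. At a first zero of $\eta'+\eta^{7/11}$ we would have $\eta'<0$ and $\eta''\le F_0-F<0$. The derivative of $\eta'+\eta^{7/11}$ would then be negative, which is impossible. Thus $\eta'<-\eta^{7/11}$ on $[0,T[$, and $T\le\frac{11}4\eta_0^{4/11}$.
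\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
i) We have $|\nabla h_0|\le\kappa(h_0)$ with $\kappa(s)=Cs^{1-1/\alpha}$. The function $\kappa(h_0)^{-2}$ is comparable to $|x_1|^{2-2\alpha}$ in Case I and to $|x|^{2-2\alpha}$ in Case II. So \eqref{range} implies (H2). If \eqref{range} fails, \eqref{Dbound} gives $\int_0^1D<\infty$, and Theorem \ref{impact} i) applies.

ii) If the integral diverges, by compactness it diverges on every neighborhood of some point of $Z$, which we take as origin. As $Z$ is a compact subset of $\Omega$, (H2) holds with $U=\Omega$ and $\kappa(s)=Cs^{1-1/\alpha}$.

For the converse we use the improved Poincar\'e inequality of Drelichman and Dur\'an \cite[Theorem 3.2]{DD}: in a bounded John domain $O$, every locally Lipschitz $f\in L^1(O)$ satisfies
$$
\inf_{a\in\R}\int_O|f-a|\le C\int_O\dist(x,\partial O)\,|\nabla f| .
$$
Take $O=B\setminus Z$ and $f\in C_c^\infty(\Omega)$. Since $f=0$ on $B\setminus\bar\Omega$ and $|Z|=0$, we obtain $\int_\Omega|f|\le C\int_\Omega d\,|\nabla f|$. By density this holds for $f=w_\beta$. The Cauchy--Schwarz inequality gives $D(\beta)\le C\int_\Omega d^2h^{-3}$, so $\int_0^\infty D\le C\int_\Omega d^{\,2-2\alpha}$. We conclude by Theorem \ref{impact} i).

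iii) Sufficiency follows from Lemma \ref{glaeser} and Theorem \ref{main}. Conversely, let $h_0(x)=\int_0^{|x|}\omega$. For $0<|y|\le|x|$, the concavity of $\omega$ gives
$$
|\nabla h_0(x)-\nabla h_0(y)|\le\omega(|x-y|)+2\omega(|y|)\min\Big\{1,\frac{|x-y|}{|y|}\Big\}\le3\omega(|x-y|),
$$
and also $h_0(x)\ge\frac12|x|\omega(|x|)$. If \eqref{osgood} fails, \eqref{Dbound} gives $\int_0^1D<\infty$, and this slider is not contact free.
\end{proof}

\subsection{The steady states}

\begin{proof}[Proof of Theorem \ref{steady} i)]
Nonconstant periodic solutions are excluded by Proposition \ref{energy}.

Under the sign condition, $(\bar\eta,0)$ is an isolated rest point and a strict local minimum of $\mathcal E$. It is stable by \eqref{diss} and attracting by Proposition \ref{energy}. Conversely, let $\bar\eta$ be asymptotically stable. Then it is an isolated zero of $S-F$. For $\beta$ near $\bar\eta$ the solution issued from $(\beta,0)$ converges to it, so $\Pi(\beta)\ge\Pi(\bar\eta)$. These two facts give the sign condition.

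Under (H2), $S(0^+)=\infty$ and $S(\infty)=0$, so the rest points have a compact neighborhood $\mathcal N$ in $X$. Every orbit lies in the interior of $\mathcal N$ at some time $t\ge1$. By continuous dependence, this time can be bounded uniformly for data in a compact set. Applying this to $\mathcal N$ itself, we see that the forward orbit of $\mathcal N$ is compact. It absorbs every compact set, so its $\omega$-limit set is the required attractor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steady} ii)]
We join two fine textures whose effective gaps cross many times as $\beta$ varies. The effective gap $f_\pm$ below is the classical one for transverse roughness, see \cite{BF}. Note that \eqref{VI}, \eqref{super} and the comparison with supersolutions remain valid for any bounded measurable $h_0\ge0$.

{\bf Step 1: the textures.} The functions $1$ and $(s+j)^{-2}$, $1\le j\le2N+1$, are linearly independent on $[1,2]$. So there is a continuous $P$ with
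$$
|P|<1,\qquad\int_1^2P=0,\qquad(-1)^j\int_1^2\frac{P(s)\,ds}{(s+j)^2}>0\quad(1\le j\le2N+1).
$$
Let $g_-,g_+:\R\to[1,2]$ be measurable and $1$-periodic, with values distributed over a period according to the densities $1+P$ and $1$ respectively. Denote the mean over a period by $\langle\cdot\rangle$ and put
$$
M_\pm(\beta)=\langle(g_\pm+\beta)^{-2}\rangle,\qquad f_\pm(\beta)=\frac{\langle(g_\pm+\beta)^{-2}\rangle}{\langle(g_\pm+\beta)^{-3}\rangle}.
$$
The function $\log(M_-/M_+)$ has the sign $(-1)^j$ at $\beta=j$, and its derivative is $2/f_+-2/f_-$. Hence there are $\beta_j\in\,]j,j+1[$, $1\le j\le2N$, such that $f_-(\beta_j)>f_+(\beta_j)$ for odd $j$ and $f_-(\beta_j)<f_+(\beta_j)$ for even $j$.

{\bf Step 2: the force.} Fix $\beta=\beta_j$. For $\pm x_1>0$ let $h_0=g_\pm(x_1/\eps)$ and $f=f_\pm(\beta)$. On each side $(h-f)h^{-3}$ has mean zero over a period. So, for a suitable $C$ independent of $\eps$, the function
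$$
Q(x_1)=C\eps+\int_0^{x_1}(h-f)h^{-3}
$$
satisfies $0\le Q\le2C\eps$. For $\psi\in K$,
\begin{equation}\label{jump}
\int_\Omega h^3\nabla Q\cdot\nabla\psi=\int_\Omega h_0\,\partial_1\psi-(f_--f_+)\int_{\{x_1=0\}}\psi\,dx_2 .
\end{equation}
For even $j$, $Q$ is thus a supersolution, and $S(\beta_j)=O(\eps)$.

For odd $j$ take $\psi=\zeta\big(\int_0^{x_1}h^{-3},x_2\big)$. Here $\zeta\ge0$ is a fixed smooth function with $\zeta(0)>0$, whose support is so small that $\psi\in K$ for all $\eps$. Then $\dv(h^3\nabla\psi)=h^{-3}\partial_1^2\zeta+h^3\partial_2^2\zeta$ is bounded uniformly in $\eps$. From \eqref{super} and \eqref{jump},
$$
(f_--f_+)\int\zeta(0,x_2)\,dx_2\le\int_\Omega h^3\nabla(q_{\beta,0}-Q)\cdot\nabla\psi\le C\big(S(\beta_j)+\eps\big).
$$
Fixing $\eps$ small, we obtain $0<F_1<F_2$ such that
\begin{equation}\label{alt}
S(\beta_j)>F_2\ \text{ for odd }j,\qquad S(\beta_j)<F_1\ \text{ for even }j .
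\end{equation}

{\bf Step 3: smoothing.} Take $g_n\in C^\infty(\bar\Omega)$ with $1\le g_n\le2$ and $g_n\to h_0$ a.e. Let $\rho=|x_1|$ in Case I and $\rho=|x|$ in Case II. The profiles
$$
h_0^n=\rho^\alpha g_n\,(\rho^2+1/n)^{-\alpha/2}
$$
have the required form and converge boundedly a.e. to $h_0$. Let $q_n$ and $q$ be the pressures for $h_0^n$ and $h_0$ at $(\beta,0)$. Testing each inequality with the other solution gives
$$
\beta^3\|\nabla(q_n-q)\|_{L^2}\le\big\|\big((h_0^n+\beta)^3-h^3\big)\nabla q\big\|_{L^2}+\|h_0^n-h_0\|_{L^2}\to0 .
$$
So \eqref{alt} holds for the profile $h_0^n$ with $n$ large. For this profile $S$ is Lipschitz on $[\beta_1,\beta_{2N}]$, and therefore takes almost every value only finitely often there. Let $F\in\,]F_1,F_2[$ be such a value. For each odd $j$ the interval $]\beta_j,\beta_{j+1}[$ contains an isolated zero at which $S-F$ passes from positive to negative. By i), these $N$ steady states are asymptotically stable.
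\end{proof}

\begin{proof}[Proof of Theorem \ref{steady} iii)]
In both situations (H2) holds with $\kappa(s)=Cs^{1-1/\alpha}$, so $S(0^+)=\infty$ and $S(\infty)=0$. By Theorem \ref{main} and part i), it suffices to prove uniqueness. Let $q=q_{\beta,0}$.

a) For $\lambda>1$ we have $\lambda^{-1}\Omega\subset\Omega$, and $\lambda^{1-2\alpha}q(x/\lambda)$ is a supersolution for $(\lambda^\alpha\beta,0)$. Hence
$$
S(\lambda^\alpha\beta)\le\lambda^{3-2\alpha}\int_{\lambda^{-1}\Omega}q<S(\beta).
$$
For the last inequality, note that $\Omega\setminus\lambda^{-1}\Omega$ contains a nonempty open set where $\partial_1h_0<0$. By \eqref{super}, $q$ cannot vanish identically on it. Thus $S$ is strictly decreasing.

b) It is enough to show that $S$ is strictly decreasing on some interval $]0,\beta_0]$, since it is bounded on $[\beta_0,\infty[$. We localize the previous dilation. Let $\chi:[0,\infty[\,\to[0,1]$ be smooth, nonincreasing and equal to $1$ near $0$, with $\chi(|x|)$ compactly supported in $\Omega$. For small $\eps>0$ put
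$$
\lambda=1+\eps,\qquad\Phi(x)=\big(1+\eps\chi(|x|)\big)x .
$$
Then $\Phi$ is a diffeomorphism of $\Omega$, with Jacobian $0<J\le\lambda^2$. The constants below do not depend on $\eps$.

Let $\tilde h=\lambda^{-\alpha}h_0\circ\Phi+\beta$ and $\tilde q=\lambda^{2\alpha-1}q_{\lambda^\alpha\beta,0}\circ\Phi$. On the right side of \eqref{VI} we may replace $h_0$ by the whole gap. A change of variables then gives
\begin{equation}\label{VIt}
\int_\Omega\mathcal A\nabla\tilde q\cdot\nabla(\varphi-\tilde q)\ge\int_\Omega\mathbf b\cdot\nabla(\varphi-\tilde q)\qquad\forall\varphi\in K,
\end{equation}
where $\mathcal A=\tilde h^3J(\Phi')^{-1}(\Phi')^{-T}$ and $\mathbf b=\lambda^{-1}\tilde hJ(\Phi')^{-1}e_1$. Near the origin $\mathcal A=\tilde h^3I$ and $\mathbf b=\tilde he_1$. By \eqref{euler}, $|\tilde h-h|\le C\eps|x|h$ in $\Omega$. Therefore
$$
|\mathcal A-h^3I|\le C\eps|x|h^3,\qquad|\mathbf b-he_1|\le C\eps|x|h\quad\text{in }\Omega .
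$$
Put $\varrho=\beta^{1/\alpha}\le1/2$ and $g=|x|^2+\varrho^2$, so that $h$ is comparable to $g^{\alpha/2}$. Taking $\varphi=0$ in \eqref{VIt} we get
\begin{equation}\label{en}
\int_\Omega h^3|\nabla\tilde q|^2\le C\int_\Omega h^{-1}\le C\varrho^{2-\alpha}|\log\varrho| .
\end{equation}

Let $u=\tilde q-q$ and $\sigma=(\varrho^2/g)^\mu\in\,]0,1]$, with $0<\mu\le1/2$. The functions $q+\sigma u$ and $\tilde q-\sigma u$ belong to $K$. We use them in \eqref{VI} and \eqref{VIt} respectively, and add:
\begin{equation}\label{weighted}
\int_\Omega h^3\nabla u\cdot\nabla(g^{-\mu}u)\le\int_\Omega\mathbf f\cdot\nabla(g^{-\mu}u),
\end{equation}
where $\mathbf f=(h^3I-\mathcal A)\nabla\tilde q+\mathbf b-he_1$. Set $Y^2=\int g^{-\mu}h^3|\nabla u|^2$.

For $m\ge0$ we have $\dv(g^mx)\ge2g^m$, which gives the Hardy inequality $\int g^mu^2\le\int g^{m+1}|\nabla u|^2$. With $m=3\alpha/2-1-\mu$ it yields $\int g^{-\mu-1}h^3u^2\le CY^2$, with $C$ independent of $\mu$. Since $|\nabla g^{-\mu}|\le2\mu g^{-\mu-1/2}$, \eqref{weighted} implies
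$$
(1-C\mu)Y^2\le CY\Big(\int_\Omega g^{-\mu}h^{-3}|\mathbf f|^2\Big)^{1/2}.
$$
We fix $\mu$ small. As $g^{-\mu}|x|^2\le C$, \eqref{en} gives $Y^2\le C\eps^2\varrho^{2-\alpha}|\log\varrho|$. Hence
$$
\Big|\int_\Omega u\Big|=\Big|\int_\Omega x_1\partial_1u\Big|\le Y\Big(\int_\Omega g^{1+\mu}h^{-3}\Big)^{1/2}\le C\eps\,\varrho^{3-2\alpha+\mu}|\log\varrho|^{1/2}.
$$
On the other hand, Lemma \ref{spring} gives $S(\beta)\ge c\varrho^{3-2\alpha}$ for small $\beta$. So there is $\beta_0$, independent of $\eps$, such that $|\int u|\le\frac\eps2S(\beta)$ for $\beta\le\beta_0$. Using $J\le\lambda^2$ and $\alpha\ge2$ we conclude that
$$
S(\lambda^\alpha\beta)=\lambda^{1-2\alpha}\int_\Omega\tilde q\,J\le\frac{1+\eps/2}{1+\eps}\,S(\beta)<S(\beta)
$$
for all $\beta\le\beta_0$ and all small $\eps$. Thus $S$ is strictly decreasing on $]0,\beta_0]$.
\end{proof}

\end{document}
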